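\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{alg}[thm]{Algorithm}

\newcommand{\dep}{{\rm dp}}
\newcommand{\Inv}{{\rm Inv}}
\newcommand{\Sep}{{\rm Sep}}
\newcommand{\Pc}{{\rm Pc}}
\newcommand{\off}[3]{\langle #1\mid #2,#3\rangle}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title{Depth in arbitrary Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Coxeter groups, Bruhat graph, reflections, depth, walls, algorithms.}

\begin{abstract}
The depth of an element $w$ of a Coxeter group, introduced by Petersen and Tenner, is the least cost of a factorization of $w$ into reflections, where a reflection $t$ costs $(\ell(t)+1)/2$. We prove that depth can be computed in polynomial time in every Coxeter group of finite rank. The algorithm rests on a structure theorem for optimal factorizations: up to boundedly many exceptions, the inversions of each partial product lie in boundedly many mirror images of the inversion set of $w$, once that set has been enlarged along affine parabolic subgroups. For affine groups we also show that depth is piecewise linear and has a rational generating function.
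\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $T$ be the set of its reflections. The {\bf length} $\ell(w)$ and the {\bf reflection length} $\ell_T(w)$ count the factors in a shortest expression for $w$ as a product of elements of $S$ and of $T$ respectively. Between them lies the {\bf depth} of Petersen and Tenner~\cite{PT},
$$\dep(w):=\min\left\{\sum_{i=1}^m\frac{\ell(t_i)+1}{2}\ \middle|\ w=t_1\cdots t_m,\ t_i\in T\right\}.$$
Here $(\ell(t)+1)/2$ is the depth of the positive root of $t$. A factorization attaining the minimum is {\bf optimal}.

The basic problem about this statistic is to compute it. Petersen and Tenner solved it for the dihedral and symmetric groups, where in the latter case $\dep(w)=\sum_{w(i)>i}(w(i)-i)$. Bagno, Biagioli, Novick, and Woo~\cite{BBNW} found formulas and algorithms for $B_n$ and $D_n$. Lewis and Tenner~\cite{LT} treated a different cost function on the classical finite and affine Weyl groups. The work on $S_n$, $B_n$, and $D_n$ relies on their realizations as permutation groups. In a general Coxeter group the depths of single reflections are well understood (see~\cite{BB,BHS}), but for other elements the definition offers only a search through the ball of radius $2\ell(w)$. That ball has exponential size unless every component of $W$ is finite or affine. Reflection length is in a similar position: there are formulas in finite and affine type~\cite{Carter,LMPS}, while Dyer's general theorem~\cite{Dyer} calls for a search through subwords.

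One route to a general algorithm is suggested by~\cite{BBNW}. A factorization is {\bf reduced} if $\ell(w)=\sum\ell(t_i)$. It is shown there that in the classical groups some optimal factorization is always reduced, and Section~6 of that paper asks about other groups. The partial products of a reduced factorization lie in the weak order interval below $w$, which has polynomial size when $W$ is fixed. However, Example~\ref{ex:flat} shows that in an infinite group it can pay to leave this interval.

In this paper we determine how far an optimal factorization can stray, in every Coxeter group. There turn out to be only two mechanisms, up to bounded error. A factorization may wander inside an affine parabolic subgroup that $w$ itself traverses, and it may retrace a mirror image of part of $w$. The second mechanism is used only boundedly many times at once. From this we obtain the following for each $(W,S)$:
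\begin{itemize}
\item A polynomial-time algorithm that computes $\dep(w)$ and an optimal factorization.
\item A graph of polynomial size whose shortest paths are all the optimal factorizations of $w$.
\item A polynomial-time test for whether the depth of $w$ is realized by a reduced factorization.
\end{itemize}
For affine groups, which are the subject of another question in~\cite[\S6]{BBNW}, a separate short argument shows that depth is given by finitely many linear formulas.

The proofs do not go type by type. Their main outside ingredient is the Grid Lemma of Caprace and Przytycki, published by Caprace and Marquis~\cite{CM} and revisited by Cashen, Chu, and Tao~\cite{CCT1}. The facts about product regions in Section~\ref{sec:chains} are of a kind familiar from hierarchical hyperbolicity, which is studied for Coxeter groups in~\cite{CCT2}. We prove the versions that we need.

Section~\ref{sec:def} fixes notation and states the results. Section~\ref{sec:tools} collects facts about walls, and Section~\ref{sec:short} uses them to shorten paths. Section~\ref{sec:real} proves the structure theorem and gives the algorithm. Section~\ref{sec:affine} treats affine groups, and Section~\ref{sec:open} raises some questions.

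\section{Definitions, Conventions, and Main Results}\label{sec:def}

We refer to~\cite{AB,BB} for standard facts. Roots are taken in the standard geometric representation, with bilinear form $B$. Constants implied by the notation $O(\cdot)$ depend only on $(W,S)$ unless we say otherwise.

\subsection{Walls and paths}
We call the elements of $W$ {\bf chambers} and the elements of $T$ {\bf walls}. A wall $H$ has two {\bf sides}, the set $\{x\mid \ell(Hx)>\ell(x)\}$ and its complement. Let $\Sep(x,y)$ be the set of walls separating $x$ from $y$. Its size is $d(x,y):=\ell(x^{-1}y)$, and $\Inv(w):=\Sep(e,w)$ is the inversion set of $w$. A {\bf geodesic} is a shortest walk in the Cayley graph of $(W,S)$. We write $\off zxy$ for the number of walls that separate $z$ from both $x$ and $y$. The group acts on chambers by left multiplication and on walls by $g\cdot H:=gHg^{-1}$.

Set $\dep(x,y):=\dep(x^{-1}y)$. This is a metric, and $\dep(x,y)\le d(x,y)$. A {\bf step} is a pair $(x,rx)$ with $r\in T$, and it {\bf crosses} the walls in $\Sep(x,rx)$. The reflection $r$ permutes these walls and fixes only the wall $r$. We call its orbits the {\bf mirror classes} of the step. Their number, $(d(x,rx)+1)/2$, is the {\bf cost} of the step. A {\bf path} is a sequence of chambers, its {\bf vertices}, in which consecutive pairs are steps. Taking partial products identifies the factorizations of $w$ with the paths from $e$ to $w$, and optimal factorizations with the paths of cost $\dep(w)$.

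\subsection{Arbitrary Coxeter groups}
A {\bf parabolic subgroup} is a conjugate of some $W_J$ with $J\subseteq S$. A {\bf flat} is an irreducible affine parabolic subgroup of rank at least $3$.

\begin{defn}
The {\bf extended inversion set} $\Inv^+(w)$ consists of $\Inv(w)$ together with all reflections of every flat that contains two inversions of $w$ whose product has infinite order.
\end{defn}

If $W$ has no flats, as when $W$ is word hyperbolic or right-angled, then $\Inv^+(w)=\Inv(w)$. In a reduced factorization every wall crossed lies in $\Inv(w)$. Our structure theorem says what survives of this in general.

\begin{thm}\label{thm:structure}
There is a constant $c=c(W,S)$ with the following property. Let $x_0,\ldots,x_m$ be the partial products of any optimal factorization of any $w\in W$, and write $x_i=r_ix_{i-1}$. Then for every $i\in\{1,\ldots,m\}$:
\begin{enumerate}
\item The set $\Inv(x_i)\setminus\Inv^+(w)$ is covered by at most $c$ of the sets $\Sep(x_{a-1},x_a)$ with $a\le i$.
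\item All but at most $c$ walls of $\Sep(x_{i-1},x_i)$ lie in $\Inv^+(w)\cup r_i\cdot\Inv^+(w)$.
\end{enumerate}
Hence, apart from at most $c^2$ walls, $\Inv(x_i)$ lies in the union of $\Inv^+(w)$ and at most $c$ of its images under reflections.
\end{thm}

\begin{thm}\label{thm:alg}
For every Coxeter system $(W,S)$ with $S$ finite, there is an algorithm that, given a word in $S$ representing $w$, computes $\dep(w)$ and an optimal factorization of $w$ in time polynomial in the length of the word.
\end{thm}

\begin{cor}\label{cor:count}
For fixed $(W,S)$, one can in polynomial time count the optimal factorizations of $w$ by their number of factors, and decide whether one of them is reduced.
\end{cor}

The next two examples illustrate the roles of flats and of mirror images.

\begin{exa}\label{ex:flat}
In type $\widetilde A_2$, let $w=(s_0s_1s_2)^{2k}$. This element has only one reduced word, and that word has no factor $sts$. So its only reduced factorization uses simple reflections and costs $6k$. On the other hand, $w$ is the translation by $k$ times a sum of two coroots. The translation by $k$ times one coroot is a product of two reflections of total length $4k$. Hence $\dep(w)\le4k+2$.
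\end{exa}

\begin{exa}\label{ex:mirror}
Let $W$ be generated by involutions $a,b,c,s,t$ with no other relations. A cancellation between neighbouring factors can be removed without raising the cost, using $(sps)(sqs)=s\cdot p\cdot q\cdot s$, or $s(sqs)=q\cdot s$, or $ss=e$. So some optimal factorization is reduced. For $u=(abc)^k$ and $w=ustu^{-1}$ it follows that $\dep(w)=\ell(w)=6k+2$. Therefore $w=(usu^{-1})(utu^{-1})$ is optimal too, although $usu^{-1}$ has $3k$ inversions outside $\Inv^+(w)$.
\end{exa}

\subsection{Affine groups}
If $W$ is affine, let $\Lambda$ be its translation lattice, and write $\tau_v$ for the translation by $v\in\Lambda$.

\begin{thm}\label{thm:affine}
Let $W$ be irreducible affine and let $u\in W$. Then $\Lambda$ can be partitioned into finitely many sets, each defined by linear inequalities and congruences, on each of which $\dep(\tau_vu)$ is an affine function of $v$. Moreover, $\sum_{w\in W}q^{\dep(w)}z^{\ell(w)}$ is a rational function.
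\end{thm}

\section{Reflections, residues, and chains}\label{sec:tools}

\subsection{Two inequalities for depth}
A {\bf residue} is a coset $Z=gW_J$. Its walls are the reflections in its stabilizer $gW_Jg^{-1}$, and $Z$ lies on one side of every other wall. Geodesics between chambers of $Z$ stay in $Z$. The {\bf projection} $\pi_Zx$ is the unique chamber of $Z$ that lies on the same side as $x$ of every wall of $Z$.

The roots of a parabolic subgroup $P$ are all the roots in some linear subspace. Since $r\alpha-\alpha$ is a multiple of the root of $r$, we have:
\begin{equation}\label{eq:closed}
\text{if $K$ and $r\cdot K$ are distinct walls of $P$, where $r\in T$, then $r\in P$.}
\end{equation}

\begin{lem}\label{lem:proj}
Let $Z$ be a residue. Suppose a path from $x$ to $y$ has cost $c$, and $k$ of the mirror classes of its steps contain no wall of $Z$. Then $\dep(\pi_Zx,\pi_Zy)\le c-k$. A step has at least one such class unless it crosses only walls of $Z$.
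\end{lem}

\begin{proof}
It suffices to treat one step $(x,rx)$. If $r$ is a wall of $Z$, then each class consists of walls of $Z$ or contains none. Also $\pi_Z(rx)=r\pi_Zx$, so the projection is a step having exactly the classes of the first kind. If $r$ is not a wall of $Z$, then the class $\{r\}$ contains no wall of $Z$, and by \eqref{eq:closed} no class contains two. Hence $d(\pi_Zx,\pi_Zrx)= c-k$.
\end{proof}

\begin{lem}\label{lem:prefix}
Let $(x,x')$ be a step of cost $c$ with $x'=rx$. Let $z$ be a chamber and $k=\off zx{x'}$. For $i=0,1,2$, let $n_i$ count the two-element mirror classes having exactly $i$ walls in $\Sep(z,x')$. Then
$$\dep(rz,z)\le c-n_1+k\qquad\text{and}\qquad\dep(x,z)\le c-n_2+2k.$$
\end{lem}

\begin{proof}
We have $c=1+n_0+n_1+n_2$. A wall $K\ne r$ of $\Sep(x,x')$ separates $z$ from $rz$ exactly when both or neither of $K$ and $r\cdot K$ lie in $\Sep(z,x')$. At most $2k$ walls outside $\Sep(x,x')$ separate $z$ from $rz$. This gives the first inequality.

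Say that a root $\alpha$ is positive on $y$ if $y^{-1}\alpha$ is a positive root. Let $\alpha$ and $\beta$ be the roots of $K$ and $r$ that are positive on $x'$. The corresponding root of $r\cdot K$ is $-r\alpha$, and $\alpha+(-r\alpha)$ is a multiple of $\beta$, necessarily a positive one. So $n_0=0$ if $z$ is on the same side of $r$ as $x$, and $n_2=0$ otherwise. In the first case, $d(x,z)=n_1+k\le c-n_2+k$. In the second, $d(x,rz)=d(x',z)=n_1+k$, and so $\dep(x,z)\le d(x,rz)+\dep(rz,z)\le c+2k$.
\end{proof}

\subsection{Chains and product regions}\label{sec:chains}
Two distinct walls {\bf cross} if each side of one meets each side of the other. Equivalently, their product has finite order, or their roots satisfy $|B(\alpha,\beta)|<1$. In that case $B(\alpha,\beta)$ has only finitely many possible values~\cite[\S4.5]{BB}. There is a bound $\nu$ on the size of a set of pairwise crossing walls~\cite{NR}.

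A {\bf chain} is a set of pairwise noncrossing walls contained in some $\Sep(x,y)$. It is linearly ordered from $x$ to $y$, and those of its walls that separate two given chambers are consecutive. A chamber is {\bf before} the chain if it is on the side of $x$ of all these walls, and {\bf after} the chain if it is on the side of $y$ of all of them. By Dilworth's theorem, every subset of $\Sep(x,y)$ splits into at most $\nu$ chains.

The {\bf closure} $\Pc(C)$ of a chain $C$ is the smallest parabolic subgroup containing it. If $C$ has at least two walls, then no two of them commute, so $\Pc(C)$ is irreducible, and it is infinite.

Let $P=gW_Jg^{-1}$ be irreducible and infinite, and let $J^\perp$ be the set of generators outside $J$ that commute with $J$. The centralizer of $P$ is $P^\perp=gW_{J^\perp}g^{-1}$; see~\cite[Lemma~2.1]{CM}. The {\bf product region} of $P$ is the residue $R(P):=gW_{J\cup J^\perp}$, with stabilizer $P\times P^\perp$. Nothing below depends on the choice of $g$ and $J$. The orbits of $P^\perp$ on $R(P)$ are the {\bf slices} of $P$. A slice is a residue whose walls are the walls of $P^\perp$. We write $d_P(x,y)$ for the number of walls of $P$ in $\Sep(x,y)$.

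The following is contained in the Grid Lemma~\cite[Lemma~2.8]{CM}.

\begin{thm}[Caprace--Przytycki]\label{thm:grid}
There is a constant $\lambda\ge2$, depending only on $(W,S)$, with the following property. Let $C$ and $C'$ be chains with at least $\lambda$ walls each, such that every wall of $C$ crosses every wall of $C'$. Then either $\Pc(C)=\Pc(C')$ is a flat, or all but at most $\lambda$ walls of $C'$ lie in $\Pc(C)^\perp$.
\end{thm}

We call a chain {\bf long} if it has at least $\lambda$ walls.

\begin{cor}\label{cor:grid}
Let $C$ be a long chain with closure $P$, and let $x,y$ be chambers.
\begin{enumerate}
\item Of the walls in $\Sep(x,y)$ that cross every wall of $C$, all but $O(1)$ lie in $P^\perp$, or in $P\cup P^\perp$ if $P$ is a flat.
\item If $C\subseteq\Sep(x,y)$, then only $O(1)$ walls separate $R(P)$ from both $x$ and $y$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), split the walls in question into $\nu$ chains. Each wall of $C$ separates two chambers of $R(P)$, so a wall as in (2) crosses every wall of $C$. It does not lie in $P\times P^\perp$, and (1) applies.
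\end{proof}

\begin{lem}\label{lem:flat}
Let $Q$ be a flat.
\begin{enumerate}
\item A parabolic subgroup that does not contain $Q$ shares only $O(1)$ walls with $Q$. A chain of two or more walls of $Q$ has closure $Q$.
\item If a wall $H$ is not in $Q\times Q^\perp$, then $d_Q=O(1)$ on the side of $H$ that does not contain $R(Q)$.
\item Let $C$ be a long chain whose closure is neither equal to $Q$ nor contained in $Q^\perp$. If $x,x'$ are before $C$ and $y,y'$ are after $C$, then
$$\min\{d_Q(x,x'),d_Q(y,y')\}=O(1).$$
\end{enumerate}
\end{lem}

\begin{proof}
Intersections of parabolic subgroups are parabolic, and proper parabolic subgroups of $Q$ are finite. This gives (1).

For (2), we may take $Q=W_J$ and $R(Q)=W_{J\cup J^\perp}$. Let $\delta$ be a positive combination of the simple roots of $Q$ that is orthogonal to all of them. Then $B(\delta,\alpha_s)\le0$ for all $s\in S$, with equality only for $s\in J\cup J^\perp$. So the root $\beta$ of $H$ has $B(\delta,\beta)\ne0$. The roots of $Q$ fall into $O(1)$ classes modulo $\mathbb R\delta$, and $\alpha\mapsto B(\alpha,\beta)$ is injective on each class. Hence only $O(1)$ walls of $Q$ cross $H$. A wall of $Q$ that separates two chambers on the side of $H$ opposite to $R(Q)$ must be one of them.

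In (3), the closure of $C$ is irreducible and infinite, so the hypothesis shows that it is not contained in $Q\times Q^\perp$. Apply (2) to a wall of $C$ outside $Q\times Q^\perp$.
\end{proof}

In particular, if $d_Q(x,y)\ge\nu\lambda$, then $\Sep(x,y)$ contains a long chain with closure $Q$.

A chain is {\bf $M$-uniform} if it is the concatenation of $M$ long chains of equal size, its {\bf windows}, all having the same closure.

\begin{lem}\label{lem:uniform}
Let $n=\#S$ and $M_1,\ldots,M_n\ge2$. Let $C$ be a chain of size $kM_1\cdots M_n$, where $k\ge\lambda$ is an integer. Then for some $q\le n$, $C$ contains an $M_q$-uniform chain of size $\#C/(M_1\cdots M_{q-1})$.
\end{lem}

\begin{proof}
Cut $C$ into $M_1$ equal consecutive parts. If some part has a smaller closure than $C$, repeat with that part and $M_2$, and so on. The rank of the closure drops each time.
\end{proof}

\section{Shortening a path}\label{sec:short}

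Our aim in this section is to stop a path early, at a chamber close to a geodesic between its endpoints, at little extra cost. Flats require some care in the choice of this chamber.

\subsection{Waypoints}

\begin{defn}
A chamber $z$ is an {\bf $L$-waypoint} between $x$ and $y$ if $\off zxy\le L$ and $\min\{d_Q(x,z),d_Q(z,y)\}\le L$ for every flat $Q$.
\end{defn}

\begin{lem}\label{lem:wayflat}
Let $P$ be a flat, suppose $d_P(x,y)\ge\nu\lambda$, and let $Z$ be the slice of $P$ through $\pi_{R(P)}x$. Then $\pi_Zy$ is an $O(1)$-waypoint between $x$ and $y$.
\end{lem}

\begin{proof}
Write $R=R(P)$ and $z=\pi_Zy$. No wall of $P$ separates $z$ from $x$, and no wall of $P^\perp$ separates $z$ from $y$. So $\off zxy=O(1)$ by Corollary~\ref{cor:grid}(2), and the condition on flats holds for $Q=P$ and for $Q\subseteq P^\perp$. For any other flat, $d_Q=O(1)$ on $R$ by Lemma~\ref{lem:flat}(1). Moreover, one of $d_Q(x,\pi_Rx)$ and $d_Q(y,\pi_Ry)$ is $O(1)$ by Lemma~\ref{lem:flat}(3).
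\end{proof}

\begin{lem}\label{lem:bottle}
There is a constant $\mu$ such that every $\mu$-uniform chain $C$, whose closure $P$ is not a flat, admits a slice $Z$ of $P$ with the following properties. It lies between the first and last windows of $C$, and $\pi_Zy$ is an $O(1)$-waypoint between $x$ and $y$ whenever $C\subseteq\Sep(x,y)$.
\end{lem}

We call such a slice a {\bf bottleneck} for $C$. The constants do not depend on the size of the windows.

\begin{proof}
Fix $a$ before $C$ and $b$ after $C$. Corollary~\ref{cor:grid}(2) shows that, if $\Sep(a,p)$ and $\Sep(p,b)$ both contain long chains with closure $Q$, then
\begin{equation}\label{eq:near}
d(p,R(Q))\le\off pab+O(1).
\end{equation}
Let $\mu$ be even, and start with a chamber $p$ on a geodesic from $a$ to $b$, between the two middle windows. Call a flat $Q$ \emph{critical} if $d_Q(a,p)$ and $d_Q(p,b)$ are both at least $\nu\lambda$. Only $O(1)$ residues lie within a bounded distance of $p$, so by \eqref{eq:near} there are $O(1)$ critical flats.

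Go through these flats in turn. If $Q$ is still critical, replace $p$ by its projection to the slice of $Q$ through $\pi_{R(Q)}a$. This makes $d_Q(a,p)=0$. By \eqref{eq:near} and induction, it moves $p$ across only $O(1)$ walls outside $Q$. Thus $\off pab$ grows by $O(1)$, and $d_{Q'}$ changes by $O(1)$ for every flat $Q'\ne Q$. Since every window has a wall outside $Q$, the chamber $p$ passes only $O(1)$ windows.

At the end, $p$ is an $O(1)$-waypoint between $a$ and $b$. None of these bounds involves $\mu$, so for $\mu$ large enough $p$ lies between the first and last windows. By \eqref{eq:near}, we keep both properties when we replace $p$ by $\pi_{R(P)}p$. Let $Z$ be the slice through $p$.

Now let $x$ be before $C$, let $y$ be after $C$, and let $z$ be either $\pi_Zx$ or $\pi_Zy$. A wall $K$ separating $z$ from both $x$ and $y$ is not in $P^\perp$, so it separates $p$ from both. With $O(1)$ exceptions, $a$ or $b$ is on the same side of $K$ as $p$. Then $K$ crosses every wall of the first window or every wall of the last. By Corollary~\ref{cor:grid}(1), $\off zxy=O(1)$.

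Finally, let $Q$ be a flat. If $Q\subseteq P^\perp$, then one of $d_Q(x,z)$ and $d_Q(z,y)$ is zero. Otherwise $d_Q(z,p)=O(1)$. By symmetry we may assume $d_Q(a,p)=O(1)$. Lemma~\ref{lem:flat}(3), applied to the first window, gives $d_Q(a,x)=O(1)$ or $d_Q(p,y)=O(1)$. Either bound suffices.
\end{proof}

\subsection{Retracting to a waypoint}
A set $\cV$ of walls is {\bf $L$-saturated} if every flat has either all of its walls or at most $L$ of them in $\cV$. The {\bf width} of a path $y_0,\ldots,y_j$ relative to $\cV$ is the least $k$ such that, for every $i$, some $k$ or fewer of the first $i$ steps together cross all walls of $\Sep(y_0,y_i)\setminus\cV$.

\begin{prop}\label{prop:retract}
Let $\cV$ be $L$-saturated, and let $y_0,\ldots,y_j$ be a path of cost $c$ and of width at most $k$ relative to $\cV$. Let $z$ be an $L$-waypoint between $y_0$ and $y_j$ such that at most $L$ walls of $\Sep(z,y_j)$ lie in $\cV$. Then
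$$\dep(y_0,z)\le c+O(k+1),$$
where the implied constant depends only on $(W,S)$ and $L$.
\end{prop}

\begin{proof}
In this proof implied constants may depend on $L$. Let $c_i$ be the cost of the first $i$ steps. Put $G_0(u):=\dep(y_0,u)$, and for $i\ge1$ put
$$G_i(u):=\min_{v\in W}\big(c_i+2\off v{y_{i-1}}{y_i}+\dep(v,u)\big).$$
Then $G_j(y_j)\le c$. We also have $G_{i-1}(u)\le c_{i-1}+\dep(y_{i-1},u)\le G_i(u)$, where the second inequality follows from Lemma~\ref{lem:prefix}.

Suppose that step $i$ crosses a long chain with closure $Q$. Let $Y$ be a slice of $Q$ such that at most $\varepsilon$ walls of $Q$ separate $Y$ from both $y_{i-1}$ and $y_i$. By Corollary~\ref{cor:grid}(2), $\off{\pi_Yv}{y_{i-1}}{y_i}\le\off v{y_{i-1}}{y_i}+\varepsilon+O(1)$ for every $v$. Together with Lemma~\ref{lem:proj}, this gives
\begin{equation}\label{eq:G}
G_i(\pi_Yu)\le G_i(u)+2\varepsilon+O(1)\qquad\text{for all }u.
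\end{equation}
We will move from $y_j$ to a chamber near $z$ by at most $\nu$ such projections.

\smallskip
\noindent{\bf Step 1: choosing the chains.} All but $2L$ walls of $\Sep(z,y_j)$ lie in $\Sep(y_0,y_j)\setminus\cV$, so they are crossed by some $k$ steps. Split $\Sep(z,y_j)$ into $\nu$ chains, ordered from $z$ to $y_j$, and let $D$ be one of them. By the pigeonhole principle and Lemma~\ref{lem:uniform}, either $D$ has $O(k+1)$ walls, in which case we ignore it, or its first $O(k+1)$ walls include a $2$-uniform chain $C=C_1C_2$ that has more than $L$ walls and is crossed by a single step. Let $Q=\Pc(C)$. We assign an index $i$ to $D$.

If $Q$ is not a flat, let $i$ be the index of that step.

If $Q$ is a flat, let $i$ be the index of the first step that crosses a long chain of walls of $Q$. Since $C$ has a wall outside $\cV$, at most $L$ walls of $Q$ lie in $\cV$. Each earlier step crosses fewer than $\nu\lambda$ walls of $Q$, so the bound on the width gives $d_Q(y_0,y_{i-1})=O(k+1)$. Also $d_Q(z,y_j)>L$, so $d_Q(y_0,z)\le L$. Therefore
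\begin{equation}\label{eq:entry}
d_Q(z,y_{i-1})=O(k+1).
\end{equation}

\noindent{\bf Step 2: projecting.} Start with $u=y_j$, and treat the chains $D$ in weakly decreasing order of index. If $C\not\subseteq\Sep(z,u)$, do nothing. Otherwise replace $u$ by $u'=\pi_Yu$, where $Y$ is the slice of $Q$ through a chamber $p$ of $R=R(Q)$ chosen as follows.

If $Q$ is a flat, take $p=\pi_Rz$. By \eqref{eq:entry}, we can use $\varepsilon=O(k+1)$ in \eqref{eq:G}.

If $Q$ is not a flat, take $p$ on a geodesic from $\pi_Rz$ to $\pi_Ru$, between $C_1$ and $C_2$. Let $K$ be a wall of $Q$ separating $p$ from both ends of step $i$. One of $\pi_Rz$ and $\pi_Ru$ is on the same side of $K$ as $p$, so $K$ crosses all of $C_1$ or all of $C_2$. By Corollary~\ref{cor:grid}(1), we can use $\varepsilon=O(1)$.

In both cases no wall of $Q\times Q^\perp$ separates $u'$ from both $u$ and $z$. By Corollary~\ref{cor:grid}(2), the move adds only $O(1)$ walls to $\Sep(z,u)$. Whether or not we moved, the current chamber is on the side of $z$ of some wall of $C$, and hence of every wall of $D$ that follows $C$.

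\smallskip
Once every chain has been treated, $d(z,u)=O(k+1)$. The indices decrease and $G_{i-1}\le G_i$, so \eqref{eq:G} gives $\dep(y_0,u)=G_0(u)\le c+O(k+1)$.
\end{proof}

\section{Realizing depth in an arbitrary Coxeter group}\label{sec:real}

Throughout this section we fix $w$ and an optimal path $e=x_0,\ldots,x_m=w$.

\subsection{Stray walls}
Let $b$ be the bound in Lemma~\ref{lem:flat}(2). Call a flat $Q$ {\bf active} if $d_Q(e,w)>\max\{b,2\nu\lambda\}$. Let $E$ consist of $\Inv(w)$ and the walls of all active flats. Then $E\subseteq\Inv^+(w)$, and we will prove Theorem~\ref{thm:structure} with $E$ in place of $\Inv^+(w)$.

A wall outside $E$ is {\bf stray}. The chambers $e$ and $w$ are on one side of it, and we say that the chambers on the other side are {\bf beyond} it. A chamber is beyond a chain if it is beyond every wall of the chain.

\begin{lem}\label{lem:stray}\
\begin{enumerate}
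\item If $H$ is stray, then every wall of $E$ that separates two chambers beyond $H$ crosses $H$.
\item An inactive flat has only $O(1)$ walls in $E$. Hence $E$ is $O(1)$-saturated.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q$ be active, and let $H$ be a wall lying in neither $Q\times Q^\perp$ nor $\Inv(w)$. By Lemma~\ref{lem:flat}(2), $R(Q)$ is on the same side of $H$ as $e$ and $w$.

Part (1) is clear for walls of $\Inv(w)$. Let $K$ be a wall of an active flat $Q$. Since $H$ is stray, $H\notin Q$. If $H\in Q^\perp$, then $H$ commutes with $K$ and so crosses it. Otherwise $K$ separates two chambers of $R(Q)$, which are not beyond $H$, and again $K$ crosses $H$.

For (2), let $P$ be inactive. It has $O(1)$ walls in $\Inv(w)$, and its walls form $O(1)$ families of parallel Euclidean hyperplanes. Let $K\notin\Inv(w)$ be a wall of both $P$ and an active flat $Q$. Suppose that a wall $H$ of $P$ parallel to $K$ lies between $K$ and both of $e,w$. Then $H$ separates $e$ and $w$ from some chamber of $R(Q)$, so $H\in Q\times Q^\perp$. As $H$ does not cross $K$, we get $H\in Q$ and then $P=Q$, a contradiction. So each family contains at most two such walls $K$.
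\end{proof}

Fix a constant $\lambda'\ge\nu\lambda$ so large that the following holds for every inactive flat $P$: we have $d_P(e,w)<\lambda'$, and every chamber $x$ with $d_P(e,x)\ge\lambda'$ is beyond a long chain of stray walls of $P$. The {\bf base slice} of $P$ is its slice through $\pi_{R(P)}e$. Let $h$ be the larger of the widths, relative to $E$, of our path and of its reverse.

\begin{lem}\label{lem:cut}
Let $x$ be a vertex of the path, and suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $Z$ is a bottleneck for a $\mu$-uniform chain of stray walls whose closure $P$ is not a flat, and $x$ is beyond this chain.
\item[(b)] $Z$ is the base slice of an inactive flat $P$, and $d_P(e,x)\ge\lambda'$.
\end{enumerate}
Then
$$\dep(e,\pi_Zx)\le\dep(e,x)+O(h+1),\qquad\dep(\pi_Zx,w)\le\dep(x,w)+O(h+1).$$
If two vertices satisfy the hypothesis with the same $P$ and $Z$, then the steps between them have only $O(h+1)$ mirror classes containing no wall of $P^\perp$.
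\end{lem}

\begin{proof}
Let $z=\pi_Zx$. No wall of $P^\perp$ separates $z$ from $x$. We apply Proposition~\ref{prop:retract}, with $\cV=E$, to the parts of the path leading from $e$ to $x$ and from $w$ to $x$.

In case (a), $z$ is an $O(1)$-waypoint for both parts. Both $z$ and $x$ are beyond the first window, so $\Sep(z,x)$ has $O(1)$ walls in $E$ by Lemma~\ref{lem:stray}(1) and Corollary~\ref{cor:grid}(1).

In case (b), $z$ is an $O(1)$-waypoint between $e$ and $x$ by Lemma~\ref{lem:wayflat}. The set $\Sep(z,x)$ consists of walls of $P$ and of $\Sep(\pi_{R(P)}x,x)$. The former include $O(1)$ walls of $E$ by Lemma~\ref{lem:stray}(2). So does the latter, as in case (a), since $\pi_{R(P)}x$ and $x$ are beyond a long chain of stray walls of $P$. For the part starting at $w$, use the slice through $\pi_{R(P)}w$. This changes $z$ by the distance $d_P(e,w)=O(1)$.

For the last claim, go from $e$ to the projection of the first vertex, then to the projection of the second, and then to $w$. The claim follows from Lemma~\ref{lem:proj} and optimality.
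\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure}}
The next two propositions give the two parts of the theorem. The idea of the first is as follows. If $h$ is large, the path makes an excursion that wastes an amount proportional to $h$. Lemma~\ref{lem:cut} cuts this excursion off, but at a price that is also proportional to $h$. However, it does bound the total waste, and averaging then finds a much cheaper place to cut.

\begin{prop}\label{prop:width}
We have $h=O(1)$.
\end{prop}

\begin{proof}
Let $n=\#S$, and let $M_1,\ldots,M_n$ be multiples of $2\mu$, each at least $8\mu$, to be chosen at the end. The implied constants below do not depend on them. Assume that $h$ is large compared with these numbers.

By symmetry, we may suppose that $h$ is the width of the forward path. So for some $j$, at least $h$ of the first $j$ steps are needed to cross the stray walls of $\Sep(e,x_j)$. Some chain of these walls needs at least $h/\nu$ steps. Each step crosses an interval of this chain. A greedy choice therefore gives a subchain of at least $h/\nu$ walls, no two of which are crossed by the same one of the first $j$ steps. After discarding at most half of them, we apply Lemma~\ref{lem:uniform}. For some $q$, we obtain an $M$-uniform chain $C$ among these walls, where $M=M_q$, of size
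\begin{equation}\label{eq:size}
h'\ge\frac{h}{2\nu M_1\cdots M_{q-1}}.
\end{equation}
Let $P=\Pc(C)$ and $N=M/\mu$. For $1\le l\le N/2$ we define sets of chambers $A_1\supseteq A_2\supseteq\cdots$ and slices $Z_l$ of $P$.
\begin{itemize}
\item If $P$ is not a flat, cut $C$ into $N$ consecutive $\mu$-uniform chains $C_1,\ldots,C_N$, starting from $e$. Let $A_l$ be the set of chambers beyond the first wall of $C_l$, and let $Z_l$ be a bottleneck for $C_l$.
\item If $P$ is a flat, it is inactive. Let $A_l=\{y\mid d_P(e,y)\ge l\lambda'\}$, and let every $Z_l$ be the base slice.
\end{itemize}
In both cases $A_l$ contains $x_j$ but not $e$ or $w$, and a chamber outside $A_l$ is beyond at most half of the walls of $C$. Let $a_l$ and $b_l$ be the least and greatest indices $i$ with $x_i\in A_l$. Let $\kappa_l$ count the steps between $x_{a_l}$ and $x_{b_l}$ that cross some wall outside $P^\perp$. The sequence $\kappa_l$ is weakly decreasing. We establish three estimates for it.

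First, Lemmas~\ref{lem:cut} and~\ref{lem:proj}, applied to $x_{a_2}$, $x_{b_2}$, and $Z_1$, give
\begin{equation}\label{eq:k1}
\kappa_2=O(h).
\end{equation}

Second, at least $h'/2$ walls of $C$ separate $x_{a_l-1}$ from $x_j$, and they are crossed by distinct steps. Hence
\begin{equation}\label{eq:k2}
\kappa_l\ge h'/2-1.
\end{equation}

Third, for $l<N/2$ we claim that
\begin{equation}\label{eq:k3}
\kappa_{l+1}=O(\kappa_l-\kappa_{l+1}+l).
\end{equation}
Let $\cV$ be the set of walls of $P^\perp$, which is $O(1)$-saturated by Lemma~\ref{lem:flat}(1). Consider the part of the path from $y=x_{a_l-1}$ to $y'=x_{a_{l+1}}$. Its width relative to $\cV$ is at most $\kappa_l-\kappa_{l+1}+1$. If $P$ is not a flat, then $C_l\subseteq\Sep(y,y')$, so $z=\pi_{Z_l}y'$ is an $O(1)$-waypoint between $y$ and $y'$. If $P$ is a flat, then $d_P(y,y')>\lambda'$. We then let $z$ be the waypoint of Lemma~\ref{lem:wayflat}, whose distance from $\pi_{Z_l}y'$ is $d_P(e,y)<l\lambda'$. In both cases $\Sep(z,y')$ misses $\cV$. Proposition~\ref{prop:retract} now gives
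$$\dep(e,\pi_{Z_l}x_{a_{l+1}})\le\dep(e,x_{a_{l+1}})+O(\kappa_l-\kappa_{l+1}+l).$$
The same argument, applied to the reversed path from $x_{b_l+1}$ to $x_{b_{l+1}}$, gives
$$\dep(\pi_{Z_l}x_{b_{l+1}},w)\le\dep(x_{b_{l+1}},w)+O(\kappa_l-\kappa_{l+1}+l).$$
By Lemma~\ref{lem:proj}, projecting the middle part of the path to $Z_l$ saves at least $\kappa_{l+1}$. Since the path is optimal, \eqref{eq:k3} follows.

By \eqref{eq:k1}, some $l$ with $2\le l<N/2$ has $\kappa_l-\kappa_{l+1}=O(h/M)$. Then \eqref{eq:k2} and \eqref{eq:k3} give
$$h'/2-1\le\gamma\,(h/M+M),$$
where $\gamma\ge1$ depends only on $(W,S)$. Choose $M_1,\ldots,M_n$ successively so that $M_i\ge8\gamma\nu M_1\cdots M_{i-1}$ for every $i$. Then \eqref{eq:size} gives $h'/2\ge2\gamma h/M$, so $h\le M(M+1)$. Thus $h$ is bounded in terms of $(W,S)$.
\end{proof}

From now on, the errors in Lemma~\ref{lem:cut} are $O(1)$.

\begin{prop}\label{prop:waste}
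Each step of the path has only $O(1)$ mirror classes that consist of stray walls.
\end{prop}

\begin{proof}
Suppose that a step $(x,x')$, with $x'=rx$, has a very large number of such classes. Then it crosses a very long chain $C$, not containing $r$, such that $C$ and $r\cdot C$ consist of stray walls. Passing to a subchain, we may assume all of the following.
\begin{itemize}
\item One of $x,x'$ is beyond $C$, and one of them is beyond $r\cdot C$.
\item Going from $x$ to $x'$, the walls of $C$ all precede $r$, all follow $r$, or all cross $r$.
\item The chain $C$ is $\mu$-uniform, and its windows are still very long.
\end{itemize}
Reversing the path if necessary, we assume that $x'$ is beyond $C$. If $x'$ is also beyond $r\cdot C$, then the two chains play symmetric roles, and we choose the names so that $C$ does not follow $r$.

Let $P=\Pc(C)$ and $P'=rPr$. No wall of $r\cdot C$ lies in $P^\perp$. Indeed, otherwise \eqref{eq:closed} would give $r\in P\times P^\perp$, and then $r\cdot C\subseteq P$. Likewise no wall of $C$ lies in $P'^\perp$.

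If $P$ is not a flat, let $Z$ be a bottleneck for $C$, so that $Z'=rZ$ is one for $r\cdot C$. If $P$ is a flat, then $P$ and $P'$ are inactive, and we let $Z$ and $Z'$ be their base slices, taking $R(P')=rR(P)$. In this case the last claim of Lemma~\ref{lem:cut} forces $d_P(e,x)<\lambda'$, since the classes meeting $C$ contain no wall of $P^\perp$. Similarly, the endpoint of the step that is not beyond $r\cdot C$ has $d_{P'}$-distance less than $\lambda'$ from $e$.

Let $z=\pi_Zx'$. Then $\off zx{x'}=O(1)$, by Lemma~\ref{lem:bottle} if $P$ is not a flat and by Corollary~\ref{cor:grid}(2) if it is. The set $\Sep(z,x')$ contains the last window $C_0$ of $C$, and it contains all of $C$ if $P$ is a flat. Define $n_1$ and $n_2$ as in Lemma~\ref{lem:prefix}. Lemma~\ref{lem:cut} gives $\dep(z,w)\le\dep(x',w)+O(1)$. Comparing our path with the route $e,x,z,w$, we deduce from Lemma~\ref{lem:prefix} that $n_2=O(1)$.

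\smallskip
\noindent{\bf Case 1:} $x$ is beyond $r\cdot C$.

We have $rz=\pi_{rZ}x$. If $P$ is not a flat, this equals $\pi_{Z'}x$. If $P$ is a flat, its distance from $\pi_{Z'}x$ is
$$d_{P'}(e,r)\le d_{P'}(e,x')+d_P(x,e)<2\lambda'.$$
So Lemma~\ref{lem:cut} gives $\dep(e,rz)\le\dep(e,x)+O(1)$. Comparing with the route $e,rz,z,w$, we deduce from Lemma~\ref{lem:prefix} that $n_1=O(1)$. This contradicts $2(n_1+n_2)\ge\#C_0$.

\smallskip
\noindent{\bf Case 2:} $x'$ is beyond $r\cdot C$, and $C$ precedes $r$.

Then $r\cdot C$ follows $r$, so it follows $C$. Thus $\Sep(z,x')$ contains both $C_0$ and $r\cdot C_0$, contradicting $n_2=O(1)$.

\smallskip
\noindent{\bf Case 3:} $x'$ is beyond $r\cdot C$, and the walls of $C$ cross $r$.

We first show that $K$ crosses $r\cdot K'$ for all $K,K'\in C$. Let $A$ and $A'$ be the sides of $K$ and $K'$ containing $x'$. They are nested, and the side of $r\cdot K'$ containing $x'$ is $A''=r(W\setminus A')$. The smaller of $A,A'$ is convex and meets both sides of $r$, so it contains a pair $u,ru$. In the same way, some pair $v,rv$ lies outside both $A$ and $A'$. Then $u\in A\setminus A''$ and $v\in A''\setminus A$, while $x'$ lies in both $A$ and $A''$, and $x$ lies in neither. So the two walls cross.

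Since $r\cdot C$ misses $P^\perp$, Corollary~\ref{cor:grid}(1) shows that $P$ is a flat containing all but $O(1)$ walls of $r\cdot C$. These walls separate $e$ from $x'$, so they separate $z$ from $x'$. As $C\subseteq\Sep(z,x')$, this again contradicts $n_2=O(1)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:structure}.

\subsection{Algorithm for realizing depth}
Write $\ell=\ell(w)$. Every vertex of an optimal path has length at most $2\dep(w)\le2\ell$. Let $E_0$ be the set of walls of $E$ that separate $e$ from some chamber of length at most $2\ell$. Every wall of $E$ crossed by an optimal path lies in $E_0$.

We identify a wall with its pair of roots $\pm\alpha$. For a finite set $\cW$ of such pairs of vectors, which need not all be roots, put
$$X(\cW):=\{x\in W\mid\ell(x)\le2\ell\text{ and }\Inv(x)\subseteq\cW\}.$$
In the algorithm, $c$ is a sufficiently large constant depending only on $(W,S)$.

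\begin{alg}\label{alg:main}
Let $w\in W$, and fix a geodesic from $e$ to $w$.
\begin{enumerate}
\item Let $\cW_0$ consist of $\Inv(w)$ and the sets $\Sep(g,gu)$, where $g$ is within distance $c$ of the geodesic, $u$ lies in a flat of the form $W_J$, and $\ell(u)\le3\ell+c$.
\item For $l=0,\ldots,c^2+c-1$, let $\partial_l=\{usu^{-1}\mid u\in X(\cW_l),\ s\in S\}$. Form $\cW_{l+1}$ from $\cW_l\cup\partial_l$ by adding the image of $\cW_0$ under the linear reflection in $v$, for each nonisotropic vector $v=\alpha\pm\alpha'$ with $\alpha\in\partial_l$ and $\alpha'\in\cW_0$.
\item Form the graph on $X(\cW_{c^2+c})$ whose edges are the steps, weighted by cost. Return a shortest path from $e$ to $w$.
\end{enumerate}
\end{alg}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We first check that $E_0\subseteq\cW_0$. If $Q$ is active, then $\Inv(w)$ contains a chain of $2\lambda$ walls of $Q$. By \eqref{eq:near}, a chamber of the geodesic in the middle of this chain is within $O(1)$ of some $g\in R(Q)$, and $Q=gW_Jg^{-1}$ for some $J$. A wall of $Q$ in $E_0$ separates $g$ from some chamber $y$ with $\ell(y)\le2\ell$. So it separates $g$ from the projection of $y$ to $gW_J$, which is within $3\ell+c$ of $g$.

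Let $x$ be a vertex of any optimal path. By Propositions~\ref{prop:width} and~\ref{prop:waste},
$$\Inv(x)\subseteq E_0\cup F\cup r_1\cdot E_0\cup\cdots\cup r_k\cdot E_0$$
for some set $F$ of at most $c^2$ walls and some $k\le c$ reflections $r_1,\ldots,r_k$. Suppose that $x\notin X(\cW_l)$, and let $K$ be the first wall outside $\cW_l$ on a geodesic from $e$ to $x$. Then $K\in\partial_l$. If $K\in F$, then $\cW_{l+1}$ contains a new member of $F$. Otherwise $r_a\cdot K\in E_0$ for some $a$, and $r_a\cdot K\ne K$. The root of $r_a$ is then proportional to the sum or the difference of roots of $K$ and $r_a\cdot K$. Hence $\cW_{l+1}$ contains $r_a\cdot E_0$, which $\cW_l$ did not. This can happen at most $c^2+c$ times in all, so $x\in X(\cW_{c^2+c})$. Thus the shortest paths from $e$ to $w$ in Step~3 are exactly the optimal paths.

It remains to bound the running time. We compute exactly in the number field generated by the entries of $B$. A chamber of length $O(\ell+1)$ is represented by a matrix of polynomial bit size, from which descents and a reduced word can be read off. In the same way we reduce the input word. Affine groups have polynomial growth, so Step~1 takes polynomial time.

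Distinct chambers of $X(\cW)$ lie in distinct regions of the arrangement of hyperplanes given by the roots in $\cW$. This arrangement lives in dimension $\#S$, so $\#X(\cW)=O((\#\cW+1)^{\#S})$. Since $X(\cW)$ is closed under taking prefixes, it can be listed by breadth-first search from $e$. Hence each of the boundedly many rounds of Step~2 takes polynomial time. Finally, $(x,y)$ is a step exactly when $yx^{-1}\in\Sep(x,y)$, so Step~3 takes polynomial time as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
The shortest paths in Step~3 can be counted by their number of edges using dynamic programming. An optimal factorization with $m$ factors has total length $2\dep(w)-m$, so it is reduced exactly when $m=2\dep(w)-\ell(w)$.
\end{proof}

\section{Depth in affine groups}\label{sec:affine}

We use three classical facts. A subset of $\mathbb Z^k$ accepted by a finite automaton with edge labels in $\mathbb Z^k$ is semilinear, meaning that it is a finite union of translates of finitely generated submonoids~\cite{ES}. The semilinear sets are exactly the sets definable in Presburger arithmetic~\cite{GS}. Finally, if a Presburger set projects to $\mathbb N^2$ with finite fibers, then the generating function of the fiber sizes is rational~\cite{Woods}.

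\begin{proof}[Proof of Theorem~\ref{thm:affine}]
For fixed $u$, the length $\ell(\tau_vu)$ is a sum of absolute values of affine functions of $v$, one for each positive root of the finite Weyl group. The reflections form finitely many families $\{\tau_{i\beta^\vee}s_\beta\mid i\in\mathbb Z\}$. In each family the length is thus an affine function of $i$ for large positive $i$, and also for large negative $i$. So the set
$$\{(t,(\ell(t)+1)/2)\mid t\in T\}\subseteq W\times\mathbb Z$$
is a finite union of sets of the form $\{g^ig'\mid i\ge0\}$. The monoid $\Gamma$ that it generates is therefore accepted by a finite automaton with labels in $W\times\mathbb Z$.

The translations have finite index in $W$, so we can record the current coset in the state of the automaton. This shows that $\{(v,k)\mid(\tau_vu,k)\in\Gamma\}$ is semilinear. The least $k$ occurring with a given $v$ is $\dep(\tau_vu)$. Hence the graph of $v\mapsto\dep(\tau_vu)$ is Presburger definable, and so semilinear. A function whose graph is a translate of a finitely generated monoid is affine on its domain. Quantifier elimination now gives the required partition. Length is Presburger definable as well, and summing over the cosets gives the rationality statement.
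\end{proof}

\section{Open questions and further remarks}\label{sec:open}

Our results concern a fixed Coxeter system. The degree of the polynomial in Theorem~\ref{thm:alg} depends on $(W,S)$, and our proof makes it very large. In particular, the theorem does not replace the formulas of~\cite{PT,BBNW}, which are uniform in the rank.

\begin{que}
Can depth be computed in time $f(W,S)\,\ell(w)^{a}$, where $a$ is an absolute constant?
\end{que}

Example~\ref{ex:mirror} shows that mirror images cannot be left out of a statement about all optimal factorizations. In that example, however, another optimal factorization does without them.

\begin{que}
Does every $w$ have an optimal factorization in which each partial product has only $O(1)$ inversions outside $\Inv^+(w)$?
\end{que}

The proof of Theorem~\ref{thm:affine} uses the translation lattice in an essential way, which leads to our last question.

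\begin{que}
Is $\sum_{w\in W}q^{\dep(w)}$ rational for any irreducible Coxeter group that is neither finite nor affine?
\end{que}

\end{document}
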